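\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\LL{{\mathbf L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\Aff{{\mathbb A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\code}{code}

\begin{document}

\title[Motivic zeta functions without localization]{Rationality of motivic
zeta functions of Lie algebras without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

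\subsection{}\label{intro}
This paper concerns the motivic zeta functions attached by du Sautoy and
Loeser \cite{dSL} to infinite dimensional Lie algebras. For algebras of finite
rank over $k[[t]]$ we prove that these series are rational over the
Grothendieck ring itself, with no class inverted, and that this comes from a
decomposition of the varieties of subalgebras. For the positive part of the
Witt algebra we prove that rationality fails, which answers a question in
\cite{dSL}.

Let $\cM$ be the Grothendieck ring of varieties over a field $k$, let
$\LL=[\Aff^1]$, and put $\cM_{\rm loc}=\cM[\LL^{-1}]$. Suppose that $L$ is a
$k[[t]]$-algebra which is finitely generated as a module. Its
$k[[t]]$-subalgebras of codimension $n$ over $k$ form a subvariety $A_n$ of the
Grassmannian of $L/t^nL$, and so do its ideals of codimension $n$. If instead
$L$ is a finite dimensional $k((t))$-algebra with a lattice $L_0$, let $A_n$ be
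the variety of lattices $H$ which are closed under the product and satisfy
$\dim_k (H+L_0)/(H\cap L_0)=n$. In each case the motivic zeta function is
\[
P(T)=\sum_{n\ge0}[A_n]\,T^n\in\cM[[T]].
\]
It is a geometric form of the $p$-adic zeta functions of \cite{GSS}.

The main theorem of \cite{dSL} assumes that $k$ has characteristic zero and
that $L$, or $L_0$, is obtained by extension of scalars from a Lie algebra over
$k$. It says that the \emph{image} of $P(T)$ in $\cM_{\rm loc}[[T]]$ is
rational, with a denominator made of factors $1-\LL^aT^b$, $a\in\ZZ$. This
leaves the series $P(T)$ itself undescribed. Indeed $\LL$ is a zero divisor in
$\cM$ when $k=\mathbb C$ \cite{Bo}, and localization destroys the quotient
$\cM/(\LL)$, which is the free abelian group on stable birational classes
\cite{LaLu}.

\subsection{An example: a family of Heisenberg algebras}
Let $L$ be the Lie algebra with $k[[t]]$-basis $x,y,z$, where $z$ is central
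and $[x,y]=t^sz$. For $s>0$ it does not come from an algebra over $k$. An ideal
is given by its intersection $t^ak[[t]]z$ with the centre, by its image $H'$ in
$k[[t]]^2$, and by a linear map $H'\to k[[t]]/(t^a)$. The only constraint is
$t^sH'\subset t^ak[[t]]^2$. Putting $H'$ in triangular form cuts $A_n$ into
affine spaces, and gives
\[
P(T)=\frac1{(1-T)(1-\LL T)}
\Bigl(\sum_{a=0}^{s-1}\LL^{2a}T^a+\frac{\LL^{2s}T^s}{1-\LL^2T^3}\Bigr).
\]
The pieces are indexed by integer points of cones, their dimensions are affine
functions on these cones, and the denominator does not depend on $s$. We shall
see that all of this holds in general, once the affine spaces are multiplied by
varieties from a finite list.

\subsection{Rationality of the motivic zeta function}\label{semi}
Call a sequence $(A_n)_{n\in\NN}$ of constructible sets over $k$
\emph{semilinear} if there are finitely many varieties $Y_i$, the
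\emph{bases}, and integers $l_i,e_i,n_i,a_{ij}\ge0$ and $b_{ij}\ge1$, for
$1\le j\le l_i$, such that each $A_n$ is piecewise isomorphic to
\[
\coprod_i\ \coprod_{\substack{m\in\NN^{l_i}\\ n_i+\sum_j b_{ij}m_j=n}}
Y_i\times\Aff^{e_i+\sum_j a_{ij}m_j}.
\]
For such a sequence we have, in $\cM[[T]]$,
\begin{equation}\label{formula}
\sum_n[A_n]T^n=\sum_i\frac{[Y_i]\,\LL^{e_i}T^{n_i}}
{\prod_j(1-\LL^{a_{ij}}T^{b_{ij}})}.
\end{equation}

\begin{theorem}\label{main}
For every $d\ge1$ there are an integer $p_0(d)$ and a finite product
$Q_d(X,T)$ of factors $1-X^aT^b$, with $a\ge0$ and $b\ge1$, having the
following property. Let $k$ be a field whose characteristic is zero or greater
than $p_0(d)$. Suppose that either
\begin{enumerate}
\item[(1)] $L$ is any $k[[t]]$-algebra generated by $d$ elements as a module,
and $A_n$ is its variety of subalgebras, or of ideals, of codimension $n$; or
\item[(2)] $L$ is any $d$-dimensional $k((t))$-algebra, $L_0$ is any lattice
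in $L$, and $A_n$ is as in \ref{intro}.
\end{enumerate}
Then $(A_n)$ is semilinear, with bases of dimension at most $d(d-1)/2$.
Moreover
\[
Q_d(\LL,T)\,P(T)\in\cM[T].
\]
\end{theorem}

In particular the class of $A_n$ modulo $\LL$ is, for $k=\mathbb C$, a
quasi-polynomial in $n$ for large $n$. Also, as $n$ varies, every irreducible
component of $A_n$ of maximal dimension is birational to the product of an
affine space and one of finitely many varieties. The first statement is
invisible in $\cM_{\rm loc}$, and the second is finer than a statement about
stable birational types.

\subsection{Earlier work}
After localization, the hypothesis that $L$ comes from $k$ can be removed by
the later theories of motivic integration over $k[[t]]$, due to Sebag
\cite{Se} and to Cluckers and Loeser \cite{CL}. For point counts over local
fields of large residue characteristic, rationality with uniform denominators
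is known for all definable equivalence relations, by work of Hrushovski, Martin
and Rideau \cite{HMR} and of Nguyen \cite{Ng1}. We claim no novelty for these
consequences of Theorem \ref{main}. What is new is the identity in $\cM[[T]]$
and the decomposition behind it. The methods just quoted compute a volume and
then divide by the volume of a stabilizer, and this step cannot be carried out
in $\cM$.

The closest results over $\cM$ that we know concern submodules over the local
ring of a \emph{reduced} curve, in any characteristic. They are due to Bejleri,
Ranganathan and Vakil \cite{BRV} and to Huang and Jiang \cite{HJ}, and they use
the normalization of the curve. The problem of generically non-reduced curves
is raised in \cite{BRV}; we settle its punctual version in characteristic zero
in Corollary \ref{quot}. In Corollary \ref{arcs} we also remove the
localization from the rationality theorem of Denef and Loeser \cite{DL} for
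truncated arcs.

\subsection{Towers of balls}
We use no measure. A lattice is a triangular matrix whose entries are
successively determined up to a ball. We partition any definable set of
lattices into towers of larger balls, indexed by points of the residue field
and the value group. Each tower is an affine space, and the indexing set
provides both the bases and the cones. The main point is Lemma \ref{key}. It
labels the maximal balls on which a function is constant in a way that commutes
with translations, so that no centres have to be chosen. Describing a lattice
by a sequence of balls is the idea behind the unary codes of Haskell,
Hrushovski and Macpherson \cite{HHM}. Our labels are close in spirit to the
rainbows of Halupczok \cite{Ha}. The only deep input is the quantifier
elimination of Pas \cite{Pas}.

\subsection{Algebras with no $k[[t]]$-structure}
Let $\mathfrak d^+$ be the Lie algebra with basis $(d_j)_{j\ge1}$ and bracket
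$[d_i,d_j]=(i-j)d_{i+j}$. Let $\mathcal X^g$ be the class of its closed
subalgebras of finite codimension which are generated, in the topological
sense, by $g$ elements. Here $\dim A_n$ grows at most linearly, as rationality
would require, and du Sautoy and Loeser ask whether the zeta function
$P_{\mathfrak d^+,\mathcal X^g}(T)$ is rational \cite[\S5]{dSL}.

\begin{theorem}\label{witt}
Let $k$ have characteristic zero and let $g\ge2$. There is no
$Q\in\cM_{\rm loc}[T]$ with $Q(0)=1$ such that
$Q(T)P_{\mathfrak d^+,\mathcal X^g}(T)$ is a polynomial over $\cM_{\rm loc}$.
\end{theorem}

\subsection{Small characteristic}
We do not prove Theorem \ref{main} in characteristic $p\le p_0(d)$, and our
$p_0(d)$ is not explicit. For those primes we therefore say nothing about the
rationality conjecture for $\mathbb F_p[[t]]$-Lie algebras recalled in
\cite[\S5]{dSL}. The analogous question for Igusa's zeta function is listed as
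open in \cite{Ng2}. Proofs of resolution of singularities in positive
characteristic have recently been announced; see \cite{PS} and Remark 2 there.
We make no use of them.

\setcounter{tocdepth}{1}
\tableofcontents

{\bf Notations and terminology.} The set $\NN$ contains $0$. An algebra is a
module with a bilinear product, subject to no identities, and ideals are
two-sided. Two constructible sets are \emph{piecewise isomorphic} if they have
finite partitions into reduced locally closed subvarieties which are isomorphic
in pairs. They then have the same class in $\cM$.

We take points in an algebraically closed field $\Omega$ of infinite
transcendence degree over $k$, and write $k(x)$ for the residue field of a
point $x$. A bijection $f$ whose graph is constructible over $k$, and which
satisfies $k(f(x))=k(x)$ for all $x$, is a piecewise isomorphism. Indeed it is
birational at each generic point, and one concludes by Noetherian induction.

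\section{Definable sets in valued fields}

\subsection{}
We use the language of Denef and Pas. It has a valued field sort $F$, a residue
field sort $\Omega$ and a value group sort $\Gamma$, linked by the valuation
$\ord$ and an angular component map $\ac$. The valuation ring is $\cO$, and a
bar denotes reduction. Let $\mathsf T$ be the theory which says that $F$ is
henselian, that $\Omega$ is algebraically closed of characteristic zero, and
that $\Gamma$ is a model of Presburger arithmetic. The basic model is
$\Omega((t))$, with $\ac$ the leading coefficient.

Put $\rv(x)=(\ac x,\ord x)$ for $x\neq0$, and $\rv(0)=(0,0)$. An
\emph{auxiliary space} is a product $\Omega^\alpha\times\Gamma^\beta$. Unless
parameters are mentioned, definable means given by one formula without
parameters in all models of $\mathsf T$.

The next statement is \cite[Theorem 4.1]{Pas} combined with quantifier
elimination for algebraically closed fields; see also \cite[\S2.1]{CL}.

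\begin{theorem}[Pas]\label{pas}
Modulo $\mathsf T$, every formula in variables $x\in F^m$,
$\xi\in\Omega^\alpha$, $\gamma\in\Gamma^\beta$ is equivalent to a Boolean
combination of equations
\[
g(\ac f_1(x),\dots,\ac f_q(x),\xi)=0
\]
and Presburger conditions on $(\ord f_1(x),\dots,\ord f_q(x),\gamma)$. Here the
$f_i$ and the $g$ are polynomials over $\ZZ$, and $\ord 0$ is read as $0$.
\end{theorem}

By compactness, any single consequence of $\mathsf T$ also holds in
$\Omega((t))$ for every algebraically closed $\Omega$ of sufficiently large
characteristic.

\begin{lemma}\label{code}
Let $(Z_\pi)$ be a definable family of subsets of an auxiliary space, the index
$\pi$ ranging over tuples from any sorts. There is a definable map
$\pi\mapsto\code Z_\pi$ to an auxiliary space such that
$\code Z_\pi=\code Z_{\pi'}$ if and only if $Z_\pi=Z_{\pi'}$.
\end{lemma}

\begin{proof}
Families defined in the pure field $\Omega$ have such codes in a power of
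$\Omega$, by elimination of imaginaries \cite[\S3.2]{Ma}. Presburger families
have codes in a power of $\Gamma$: among the indices $\delta$ which give the
same set, minimize $\sum|\delta_i|$ and then take the lexicographically least.

In general, Theorem \ref{pas} gives
\[
Z_\pi=\bigcup_{i=1}^m Y_{i,\eta}\times S_{i,\delta}.
\]
Here $\eta$ and $\delta$ are definable functions of $\pi$ with values in powers
of $\Omega$ and $\Gamma$, the $Y_i$ are families in the pure field, and the
$S_i$ are Presburger families which partition $\Gamma^\beta$ for each $\delta$.
Choose one code function for all the sets $Y_{i,\eta}$, and one for all the
unions $\bigcup_{i\in I}S_{i,\delta}$.

To know $Z_\pi$ is to know the pairs $(Y,S)$, where $Y$ occurs as the fibre of
$Z_\pi$ over a point of $\Gamma^\beta$ and $S$ is the set of points with this
fibre. There are at most $m$ such pairs, both members of each pair have codes,
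and the sets $S$ are distinct. List the codes of the pairs in the lexicographic
order of the codes of the $S$, repeating the last pair until there are $m$
entries. This list is the required code.
\end{proof}

\subsection{Presburger sets}
A subset of $\ZZ^\beta$ is \emph{simple} if it is the image of an injective map
$m\mapsto v+\sum_j m_jw_j$ on some $\NN^l$. The $w_j$ are its \emph{periods}.
Every Presburger set is a finite disjoint union of simple sets \cite{GS,ES}. We
need the following standard complement.

\begin{lemma}\label{presb}
Let $S\subset\ZZ^{\beta'}\times\ZZ^\beta$ be a Presburger set. There is a
finite set $W\subset\ZZ^\beta$ such that every fibre
$S_\delta\subset\ZZ^\beta$ is a finite disjoint union of simple sets with
periods in $W$.
\end{lemma}

\begin{proof}
We may assume that $S$ is simple. It then suffices to treat the sets
$E_\epsilon=\{m\in\NN^l:Am=\epsilon\}$, where the integer matrix $A$ is fixed
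and $\epsilon$ varies. By Dickson's lemma, $E_\epsilon$ has finitely many
minimal elements $v_i$, and $E_0$ has finitely many minimal non-zero elements
$h_1,\dots,h_q$. Every element of $E_\epsilon$ is of the form
$v_i+\sum\mu_jh_j$ with $\mu\in\NN^q$. Select for each element the
lexicographically least such $(i,\mu)$.

For fixed $i$, the selected $\mu$ form a downward closed subset of $\NN^q$. By
Dickson's lemma again, for large $M$ this subset is a disjoint union of
products $\prod I_j$, where each $I_j$ is either a single integer less than $M$
or the interval $[M,\infty)$. Thus $E_\epsilon$ is a finite disjoint union of
simple sets with periods among the $h_j$.
\end{proof}

\section{Decomposition into towers of balls}

In this section we work in an arbitrary model of $\mathsf T$.

\subsection{}
The \emph{ball} of radius $\rho\in\Gamma$ about $y$ is
$B(y,\rho)=\{y':\ord(y'-y)\ge\rho\}$. We count $F$ as a ball of radius
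$-\infty$, and regard $\Gamma\cup\{-\infty\}$ as a definable subset of
$\Gamma^2$.

Let $\phi$ be a map from $F$ to an auxiliary space, definable with parameters.
For $y\in F$ put
\[
V_\phi(y)=\{(\rv u,\ \phi(y+u)):u\in F\}.
\]
This is a subset of an auxiliary space. It does not change if $\phi$ and $y$
are translated together.

\begin{lemma}\label{key}
Let $y\ne y'$. Then $V_\phi(y)=V_\phi(y')$ if and only if $\phi$ is constant on
the smallest ball containing $y$ and $y'$.
\end{lemma}

\begin{proof}
Put $w=y'-y$, $\rho=\ord w$ and $B=B(y,\rho)$.

Suppose that $\phi$ is constant on $B$. If $\ord u\ge\rho$, then
$\phi(y+u)=\phi(y'+u)$. If $\ord u<\rho$, then $y+u=y'+(u-w)$ and
$\rv(u-w)=\rv u$. Hence $V_\phi(y)\subset V_\phi(y')$, and equality follows by
symmetry.

Conversely, suppose that $V_\phi(y)=V_\phi(y')$. For $\xi\in\Omega$ put
\[
U_\xi=\{wz:z\in\cO,\ \bar z=\xi\},\qquad S_\xi=\phi(y+U_\xi).
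\]
Each $U_\xi$ is a union of fibres of $\rv$, so the hypothesis gives
$\phi(y+U_\xi)=\phi(y'+U_\xi)$. Since $y'+U_\xi=y+U_{\xi+1}$, this says that
$S_\xi=S_{\xi+1}$ for all $\xi$. The definable set $\{\xi:S_\xi=S_0\}$ thus
contains $\ZZ$. It is infinite, hence cofinite by Theorem \ref{pas}, and so it
meets every coset $\xi+\ZZ$. Therefore $S_\xi=S_0$ for all $\xi$.

By Theorem \ref{pas} there are finitely many non-zero polynomials $f_i$ over
$F$ such that the value of $\phi$ at a point depends only on the values of the
$\rv f_i$ there. Write $f_i(y+wz)=c_ih_i(z)$, with $h_i\in\cO[z]$ and
$\bar h_i\neq0$. Choose $\xi$ which is a root of no $\bar h_i$. Then each
$\rv f_i$ is constant on $y+U_\xi$, so $S_\xi$ has one element. It follows that
$\phi(B)=S_0$ has one element.
\end{proof}

\begin{remark}
The lemma is false in characteristic $p$. The function equal to
$\bar y^{\,p}-\bar y$ on $\cO$ and to $0$ elsewhere is invariant under
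$y\mapsto y+1$, but it is not constant on $\cO$.
\end{remark}

\subsection{Triangular systems}\label{tri}
A \emph{triangular system} of radius $r\in\Gamma^N$ is a sequence of
equivalence relations $\sim_s$ on $F^s$, for $0\le s\le N$, with the following
properties, where $x,x'\in F^{s-1}$ and $y,y'\in F$.
\begin{enumerate}
\item[(1)] If $(x,y)\sim_s(x',y')$, then $x\sim_{s-1}x'$.
\item[(2)] If $x\sim_{s-1}x'$, there is $h\in F$ such that, for all $y,y'$,
\[
(x,y)\sim_s(x',y')\iff\ord(y'-y-h)\ge r_s.
\]
\end{enumerate}
By reflexivity, one may take $h=0$ when $x=x'$.

For $C\subset F^N$, let $C_s$ be its projection to the first $s$ coordinates.
We call a non-empty set $C$ a \emph{tower of type} $(\rho_1,\dots,\rho_N)$ if,
for each $s$, every fibre of $C_s\to C_{s-1}$ is a ball of radius $\rho_s$.

\begin{theorem}\label{tower}
Suppose given a triangular system of radius $r$ and a map $\Phi$ from $F^N$ to
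an auxiliary space, both depending definably on a parameter. Assume that $\Phi$
is constant on the classes of $\sim_N$. Then there is a map $\chi$ from $F^N$
to an auxiliary space, depending definably on the parameter, such that
\begin{enumerate}
\item[(1)] $\chi$ is constant on the classes of $\sim_N$;
\item[(2)] every non-empty fibre of $\chi$ is a tower, whose type $\rho$
satisfies $\rho_s\le r_s$ for all $s$;
\item[(3)] $\Phi$ and $\rho$ are among the components of $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $N$, omitting the parameter from the notation. For
$N=0$ take $\chi=\Phi$.

Let $N\ge1$. For $x\in F^{N-1}$ put $\phi_x=\Phi(x,\cdot)$. This map is
constant on every ball of radius $r_N$. A non-empty definable subset of
$\Gamma$ which is bounded below has a minimum. Hence each $y$ lies in a largest
ball on which $\phi_x$ is constant; call its radius $\rho(x,y)\le r_N$. Using
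Lemma \ref{code}, define
\[
\Phi'(x,y)=\bigl(\Phi(x,y),\ \rho(x,y),\ \code V_{\phi_x}(y)\bigr).
\]
By Lemma \ref{key}, the fibre of $\Phi'(x,\cdot)$ through $y$ is exactly
$B(y,\rho(x,y))$.

Let $x\sim_{N-1}x'$, and let $h$ be as in \ref{tri}(2). Then
$\phi_{x'}(y+h)=\phi_x(y)$ for all $y$, and so $\Phi'(x',y+h)=\Phi'(x,y)$. As
$\Phi'(x',\cdot)$ is constant on balls of radius $r_N$, the map $\Phi'$ is
constant on the classes of $\sim_N$. It also follows that
\[
\Psi(x)=\code\{\Phi'(x,y):y\in F\}
\]
is constant on the classes of $\sim_{N-1}$. Let $\chi'$ be given by the
induction hypothesis for $\Psi$, and put
$\chi(x,y)=(\chi'(x),\Phi'(x,y))$.

Only (2) remains to be checked. Let $C$ be a non-empty fibre of $\chi$, over
$(z',z)$ say, and let $C'$ be the fibre of $\chi'$ over $z'$. The map
$\Phi'(x,\cdot)$ takes the value $z$ for some $x\in C'$. Since $\Psi$ is
constant on $C'$, it does so for every $x\in C'$. Thus $C$ projects onto the
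tower $C'$, and its fibres are balls whose radius is recorded in $z$.
\end{proof}

\section{Rationality for definable classes of lattices}

\subsection{Coordinates on lattices}\label{coord}
Put $N=d(d-1)/2$. Let $a\in\Gamma^d$, and let $u$ be an upper unitriangular
matrix over $F$ with rows $u_1,\dots,u_d$. Define
\[
\Lambda(a,u)=\Bigl\{\sum\lambda_iu_i:\ \ord\lambda_i\ge a_i\Bigr\}\subset F^d.
\]
Every lattice is of this form, for a unique $a$. We have
$\Lambda(a,u)=\Lambda(a,u')$ if and only if $u'=wu$, with $w$ in the group
$U_a$ of upper unitriangular matrices satisfying $\ord w_{ij}\ge a_j-a_i$ for
$i<j$.

Enumerate the positions $(i,j)$ with $i<j$ so that $j-i$ never decreases. If
$(i,j)$ is the $s$-th position, put $x_s=u_{ij}$ and $r_s=a_j-a_i$. We now
write $\Lambda(a,x)$ for $\Lambda(a,u)$. In the formula
\[
(wu)_{ij}=u_{ij}+w_{ij}+\sum_{i<l<j}w_{il}u_{lj},
\]
the last sum involves only earlier positions. So $U_a$ acts on the first $s$
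coordinates; let $\sim_s$ be the orbit relation. If $x\sim_{s-1}x'$, the first
$s-1$ entries of $w$ are determined by $x$ and $x'$, while the $s$-th is any
element of order at least $r_s$. Hence the $\sim_s$ form a triangular system of
radius $r$.

Now let $F=K((t))$, for any field $K$. By properties (1) and (2) of \ref{tri},
each lattice is $\Lambda(a,x)$ for a unique $x$ in which every $x_s$ involves
only powers $t^j$ with $j<r_s$. We call this $x$ the \emph{normal form}. If
\begin{equation}\label{bdd}
t^m\cO^d\subset\Lambda(a,x)\subset t^{-m}\cO^d,
\end{equation}
then $|a_i|\le m$ and $\ord x_s\ge-2m$. So, for each $a$, the normal forms of
these lattices lie in a finite dimensional space of Laurent polynomials. The
map from these normal forms to the Grassmannian of $t^{-m}\cO^d/t^m\cO^d$ is
injective and has constructible graph. It preserves residue fields, because
normal forms exist over every $K$. It is therefore a piecewise isomorphism onto
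its image, and we identify lattices with their normal forms.

\begin{definition}
Let $\theta(c,M,n)$ be a formula, where $c\in F^l$, $M$ is a $d\times d$ matrix
over $F$, and $n\in\Gamma$. Given $c\in k((t))^l$ and $n\in\NN$, let $A_n$ be
the set of lattices in $\Omega((t))^d$ which are spanned by the rows of a
matrix $M$ satisfying $\theta(c,M,n)$. We say that $c$ is \emph{admissible} if,
for each $n$, there is $m$ such that (\ref{bdd}) holds for all the lattices in
$A_n$.
\end{definition}

\begin{theorem}\label{general}
For every $\theta$ there are an integer $p_0$ and a finite product $Q(X,T)$ of
factors $1-X^aT^b$, with $a\ge0$ and $b\ge1$, such that the following holds. If
$k$ has characteristic zero or greater than $p_0$, and $c$ is admissible, then
the $A_n$ are constructible and form a semilinear sequence with bases of
dimension at most $N$. Moreover $Q(\LL,T)\sum[A_n]T^n\in\cM[T]$.
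\end{theorem}

The proof occupies \ref{s1} to \ref{s5}.

\subsection{Choice of $p_0$}\label{s1}
Take $(c,n,a)$ as parameter. Put $\Phi(x)=1$ if $\Lambda(a,x)$ has a basis
satisfying $\theta(c,M,n)$, and $\Phi(x)=0$ otherwise. Let $\chi$ be given by
Theorem \ref{tower}. We add to its components $n$, $a$ and
\[
e=\sum_s(r_s-\rho_s),
\]
with $e=0$ if some $\rho_s$ is $-\infty$. This does not change the fibres.
Write $\chi=(\xi,\sigma)\in\Omega^\alpha\times\Gamma^\beta$, so that $n$ and
$e$ are coordinates of $\sigma$. Let $Z_c$ be the set of all values taken by
$\chi$ at points with $\Phi=1$, as $n\ge0$ and $a$ vary.

Apply Theorem \ref{pas} to the formulas which define $Z_c$, the graph of each
component of $\chi$, and the projections $C_s$ of the fibre $C$ of $\chi$ over
$(\xi,\sigma)$. These are finitely many formulas, depending only on $\theta$.
Let $D\ge1$ bound the degrees of all the polynomials $f_i$ and $g$ which occur.
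Choose $p_0\ge D^2$ so that these equivalences, and the conclusions of Theorem
\ref{tower} for $\chi$, hold in $\Omega((t))$ in characteristic greater than
$p_0$.

From now on $k$ and $c$ are as in Theorem \ref{general}, and $F=\Omega((t))$.

\subsection{Constructibility}\label{s2}
Fix $n$. Only finitely many $a$ occur in $A_n$. For each of them the normal
forms lie in a finite dimensional space $E$ of tuples of Laurent polynomials.

Let $f$ be a polynomial in $x$ over $k((t))$. On $E$ we have
$f(x)=\sum_jf^{(j)}(x)t^j$, where the $f^{(j)}$ are polynomial functions over
$k$ and vanish identically for $j\ll0$. The closed sets
$\{f^{(j)}=0\text{ for all }j<J\}$ decrease with $J$, so they stabilize. Hence
$E$ has a finite partition into locally closed sets, on each of which $\ord f$
is constant and $\ac f$ is a polynomial.

Apply this to the polynomials in the graphs of the components of $\chi$. A
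component of $\sigma$ is determined by the orders of these polynomials and the
truth values of finitely many equations in their angular components. So
$\sigma$ takes finitely many values on $E$, its level sets are constructible,
and $\xi$ has constructible graph. In particular $A_n$ is constructible. It is
the disjoint union of finitely many constructible sets $A_\sigma$, on each of
which $\sigma$ is constant.

\subsection{The pieces}\label{s3}
Fix $\sigma$ with $A_\sigma\ne\emptyset$, and put
$Y=\{\xi:(\xi,\sigma)\in Z_c\}$. This set is constructible over $k$, by Theorem
\ref{pas}. For $\xi\in Y$, the fibre $C$ of $\chi$ over $(\xi,\sigma)$ is a
tower of type $\rho$. It is bounded, because $c$ is admissible, so all the
$\rho_s$ are finite. Consider the map
\[
\psi:A_\sigma\longrightarrow Y\times\Aff^e
\]
which sends a normal form $x$ to $\xi(x)$ together with the coefficients of
$t^j$ in $x_s$, for $\rho_s\le j<r_s$ and $1\le s\le N$.

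This map is bijective. Indeed, fix $\xi\in Y$ and suppose that
$(x_1,\dots,x_{s-1})\in C_{s-1}$ has been chosen. The condition
$(x_1,\dots,x_s)\in C_s$ prescribes the coefficients of $x_s$ with $j<\rho_s$,
and no others. Being in normal form means that the coefficients with $j\ge r_s$
vanish. The remaining coefficients are the coordinates on $\Aff^e$.

Next, $\dim Y\le N$. Each coordinate of $\xi(x)$ is the unique solution of a
Boolean combination of equations over the field generated by $k$ and the
$\ac f_i(c,x)$, so it is algebraic over that field. The $\ac f_i(c,x)$ lie in
the residue field of the valued field $k((t))(x_1,\dots,x_N)$, and this residue
field has transcendence degree at most $N$ over $k$.

\subsection{Residue fields}\label{s4}
We show that $\psi$ is a piecewise isomorphism. Its graph is constructible by
\ref{s2}, so we have to prove that $k(\psi(x))=k(x)$. Both $\psi$ and
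$\psi^{-1}$ commute with ${\rm Aut}(\Omega/k)$. So the coordinates of each of
$x$ and $\psi(x)$ are purely inseparable over the field generated by those of
the other. In characteristic zero this is enough. In characteristic $p>D^2$, it
suffices to show that each coordinate is a root of a non-zero polynomial of
degree at most $D^2$ over that field.

Let $K=k(x)$. A coordinate of $\xi(x)$ is the unique solution of a Boolean
combination of equations over $K$ of degree at most $D$. It must be a root of
one of the non-zero polynomials involved, since otherwise there would be
infinitely many solutions. Hence $k(\psi(x))\subset K$.

Now let $K=k(\psi(x))$. We show by induction on $s$, and then on $j$, that the
coefficient $\eta$ of $t^j$ in $x_s$ lies in $K$. Only the case $j<\rho_s$
needs proof. Let $y_0\in K[t,t^{-1}]$ be the part of $x_s$ of degree less than
$j$, and put
\[
B=\{y:(x_1,\dots,x_{s-1},y)\in C_s\}.
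\]
Membership of $B$ is a Boolean combination of equations
$g(\ac f_1(y),\dots,\xi)=0$ and conditions on the $\ord f_i(y)$, where the
$f_i\in K((t))[y]$ have degree at most $D$. For $f_i\neq0$ write
$f_i(y_0+t^jz)=t^{m_i}h_i(z)$, with $h_i\in K[[t]][z]$ and $\bar h_i\ne0$. For
$f_i=0$ put $\bar h_i=0$.

Let $R\subset\Omega$ be the finite set of roots of the non-zero polynomials
among the $\bar h_i(z)$ and the $g(\bar h_1(z),\dots,\xi)$. These polynomials
lie in $K[z]$ and have degree at most $D^2$. The truth value of
$y_0+t^jz\in B$ is the same for all $z\in\cO$ with $\bar z\notin R$. But $B$ is
a ball of radius $\rho_s>j$ containing $x_s$. So $y_0+t^jz\in B$ holds for some
$z$ with $\bar z=\eta$, and for no $z$ with $\bar z\ne\eta$. Hence $\eta\in R$,
and so $\eta\in K$.

\subsection{Summation}\label{s5}
By Theorem \ref{pas},
\[
Z_c=\coprod_iY_i\times S_{i,\delta}.
\]
Here the $Y_i$ are constructible over $k$, the tuple $\delta$ consists of the
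orders of finitely many polynomials in $c$, and the $S_i$ are Presburger
families which depend only on $\theta$ and partition $\ZZ^\beta$ for each
$\delta$. Discard the terms in which either factor is empty. By \ref{s3} and
\ref{s4}, $A_n$ is piecewise isomorphic to
\[
\coprod_i\ \coprod_{\sigma\in S_{i,\delta},\ n(\sigma)=n}
Y_i\times\Aff^{e(\sigma)},
\]
and by \ref{s2} this union is finite.

By Lemma \ref{presb}, each $S_{i,\delta}$ is a finite disjoint union of simple
sets with periods in a finite set $W$ depending only on $\theta$. The
coordinates $n$ and $e$ are non-negative on these simple sets, and $n$ has
finite fibres there. So every period $w$ which occurs satisfies $e(w)\ge0$ and
$n(w)\ge1$. After cutting the $Y_i$ into varieties, we see that $(A_n)$ is
semilinear.

Finally, the periods of one simple set are distinct. Hence every denominator in
(\ref{formula}) divides $Q(\LL,T)$, where
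\[
Q(X,T)=\prod_{w\in W,\ e(w)\ge0,\ n(w)\ge1}\bigl(1-X^{e(w)}T^{n(w)}\bigr).
\]
This proves Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
In case (1), write $L=k[[t]]^d/R$, where $R$ is spanned by $d$ vectors, and
lift the product of $L$ to a bilinear map $*$ on $k[[t]]^d$. Let $c$ consist of
the entries of these vectors and the structure constants of $*$. Submodules of
codimension $n$ in $L$ correspond to lattices $\Lambda$ with
$R\subset\Lambda\subset\cO^d$ whose basis matrix has determinant of order $n$.
The subalgebras are those with $\Lambda*\Lambda\subset\Lambda$. The ideals are
those with $\cO^d*\Lambda\subset\Lambda$ and $\Lambda*\cO^d\subset\Lambda$.
These conditions are given by formulas depending only on $d$, and $c$ is
admissible because $t^n\cO^d\subset\Lambda$.

In case (2), identify $L_0$ with $k[[t]]^d$ and let $c$ consist of the
structure constants. By the theory of elementary divisors, a lattice $\Lambda$
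satisfies $\dim(\Lambda+\cO^d)/(\Lambda\cap\cO^d)=n$ if and only if it has a
basis $\tau_1v_1,\dots,\tau_dv_d$, where the $v_i$ form a basis of $\cO^d$ and
the $\tau_i\in F^\times$ satisfy $\sum|\ord\tau_i|=n$. This is again a formula,
and it implies (\ref{bdd}) with $m=n$.

Apply Theorem \ref{general} to these three formulas. Take for $p_0(d)$ the
largest of the three bounds, and for $Q_d$ the product of the three
denominators. \qed

\section{Non-rationality for the Witt algebra}

\subsection{}\label{w1}
In this section $k$ has characteristic zero. The proof of Theorem \ref{witt}
uses only the dimensions of the $A_n$, so in computing them we may take $k$
algebraically closed. Passing to the completion does not change the closed
subalgebras of finite codimension. We therefore work in
$L=\prod_{j\ge1}kd_j$, filtered by $L_m=\prod_{j\ge m}kd_j$. The order
$\ord z$ of a non-zero $z\in L$ is the lowest degree occurring in it.

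For a closed subalgebra $H$, let $S(H)$ be the set of orders of its non-zero
elements. The codimension of $H$ is the number of positive integers outside
$S(H)$. The sum of two distinct elements of $S(H)$ lies in $S(H)$.

Let $N\ge2n+3$. Every $m\ge N$ is a sum of two distinct positive integers in at
least $n+1$ disjoint ways. By induction on $m$, if $S(H)$ omits at most $n$
positive integers below $N$, then it contains every $m\ge N$, and so
$H\supset L_N$. Consequently a tuple generates a closed subalgebra of
codimension $n$ in $L$ if and only if its image generates a subalgebra of
codimension $n$ in $L/L_N$. Moreover $A_n$ is the constructible set of
subalgebras of codimension $n$ in $L/L_N$ which can be generated by $g$
elements.

\begin{lemma}\label{dense}
For $x,y\in L$ and $N\ge1$, some elements of $x+L_N$ and $y+L_N$ generate a
closed subalgebra of finite codimension.
\end{lemma}

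\begin{proof}
We may assume that $x\ne0$, and rescale it so that $x=d_a+\cdots$. The
automorphism $\exp(\ad cd_j)$ preserves the filtration. It adds $c(j-a)$ to the
coefficient of $d_{a+j}$ in $x$ and leaves the lower coefficients unchanged.
Applying a convergent product of such automorphisms, we may assume that
$x=d_a+\mu d_{2a}$. Change $y$ so that it has a non-zero coefficient in some
prime degree greater than $N$ and $2a$. Let $H$ be the closed subalgebra
generated by $x$ and $y$, and let $\ell$ be the greatest common divisor of
$S(H)$. Note that $\ell$ divides $a$.

Suppose that $\ell>1$. For $z\in L$, let $z^\flat$ be the sum of its components
in degrees not divisible by $\ell$. Then $x^\flat=0$ and $y^\flat\ne0$. Choose
$z\in H$ with $z^\flat\ne0$ for which $e=\ord z^\flat-\ord z$ is minimal. We
have $e>0$ and $\ell\nmid e$. Normalize $z$ so that $z=d_b+\cdots$ and
$z^\flat=\kappa d_{b+e}+\cdots$, with $\kappa\ne0$. We have $b\ne a$, since
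otherwise $z-x$ would contradict minimality.

Put $\beta=b/a-1$ and $\epsilon=e/a$. These are rational numbers with
$\beta>-1$, $\beta\ne0$, $\epsilon>0$ and $\epsilon\ne1$. The operator $\ad x$
commutes with $\flat$. So $(\ad x)^jz$ is a non-zero multiple of an element
$z_j=d_{b+ja}+\cdots$ of $H$, with
\[
z_j^\flat\equiv\kappa\lambda_jd_{b+ja+e}\pmod{L_{b+ja+e+1}},\qquad
\lambda_j=\prod_{i=0}^{j-1}\frac{\beta+\epsilon+i}{\beta+i}.
\]
Consider $w=[z_0,z_3]-3[z_1,z_2]\in H$, and put $m=2b+3a$. The terms of degree
$m$ cancel, so $w\in L_{m+1}$. The coefficient of $d_{m+e}$ in $w$ is
$\kappa a$ times
\begin{multline*}
(\epsilon-3)\lambda_0-3(\epsilon-1)\lambda_1+3(\epsilon+1)\lambda_2
-(\epsilon+3)\lambda_3\\
=-\frac{\epsilon(\epsilon-1)(\epsilon^2+\epsilon+6\beta+6)}
{\beta(\beta+1)(\beta+2)},
\end{multline*}
which is not zero. Thus $w^\flat\neq0$ and $\ord w^\flat-\ord w<e$, a
contradiction.

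Hence $\ell=1$. Since $x$ and $y$ are linearly independent, we can choose
$s_1<\dots<s_q$ in $S(H)$, with $q\ge2$, whose greatest common divisor is $1$.
Then $S(H)$ contains $s_{q-1}+s_q+\sum_i\NN s_i$, and so it contains all large
integers.
\end{proof}

\subsection{Proof of Theorem \ref{witt}}
A \emph{cylinder} in $L^g$ is the preimage of a constructible subset of some
$(L/L_N)^g$. Its codimension and irreducible components may be computed in any
such quotient. Let $Z_n$ be the set of tuples generating a closed subalgebra of
codimension greater than $n$, possibly infinite. By \ref{w1}, $Z_n$ is a closed
cylinder, given by a rank condition on Lie monomials. Let $\kappa_n$ be the
codimension of $G_n=Z_{n-1}\setminus Z_n$, with $\kappa_n=\infty$ if $G_n$ is
empty.

Take $N=2n+3$. The image of $G_n$ in $(L/L_N)^g$ maps onto $A_n$, and the fibre
over $H$ is a non-empty open subset of $(H/L_N)^g$. Therefore
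\[
\dim A_n=gn-\kappa_n.
\]

We claim that $\kappa_n\to\infty$. Otherwise the codimension of the decreasing
sets $Z_n$ is eventually constant. From then on, the components of $Z_{n+1}$ of
that codimension are among the finitely many components of $Z_n$. So one of
them lies in every $Z_n$. It contains a coset of some $(L_N)^g$, and this
contradicts Lemma \ref{dense}.

We claim next that $\liminf\kappa_n/n=0$. For $a\ge1$, let $n(a)$ be the least
codimension of a closed subalgebra generated by a tuple in $(L_a)^g$. It is
finite by Lemma \ref{dense}. The set $G_{n(a)}$ contains the non-empty open
subset $(L_a)^g\setminus Z_{n(a)}$ of $(L_a)^g$, so $\kappa_{n(a)}\le g(a-1)$.
On the other hand, Lie monomials of length at least $J$ in elements of $L_a$
lie in $L_{Ja}$. Hence $n(a)\ge Ja-1-C_J$, where $C_J$ is the number of Lie
monomials of length less than $J$ in $g$ letters. As $J$ is arbitrary,
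$n(a)/a\to\infty$, and the claim follows.

The virtual Poincar\'e polynomial is a ring morphism
$\cM_{\rm loc}\to\ZZ[u,u^{-1}]$ which sends a non-empty constructible set of
dimension $m$ to a polynomial of degree $2m$ \cite[Chapter 2]{CNS}. Let
$c_n(u)$ be the image of $[A_n]$, and put
\[
R(T)=\sum_nc_n(u)\,u^{-2gn}\,T^n.
\]
Give $\mathbb Q((u^{-1}))$ the non-archimedean absolute value $2^{\deg}$, and
extend it to an algebraic closure. The $n$-th coefficient of $R$ has absolute
value $4^{-\kappa_n}$. By the first claim, $R$ converges on the closed unit
disc. By the second, its radius of convergence is exactly $1$.

If a polynomial $Q$ as in the theorem existed, we could write $R=R_1/R_2$ with
coprime polynomials $R_1$ and $R_2$. The identity $R_2R=R_1$ shows that $R_2$
has no zero in the closed unit disc. The radius of convergence of $R$ would
then be greater than $1$, a contradiction. \qed

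\section{Examples}

In this section $k$ has characteristic zero.

\subsection{Subalgebras with $g$ generators}
Let $L$ be a free $k[[t]]$-algebra of rank $d$. By Nakayama's lemma, $g$
elements generate a subalgebra $H$ of finite codimension over $k[[t]]$ if and
only if they generate the $d$-dimensional algebra $H/tH$. This happens if and
only if their monomials of length at most $2^d$ span $H$. So Theorem
\ref{general} applies to the subalgebras which have $g$ generators over
$\Omega[[t]]$. Their zeta function is rational over $\cM$, in contrast with
Theorem \ref{witt}.

\subsection{Non-reduced curves}
Let $R$ be a complete Noetherian local $k$-algebra of dimension one with
residue field $k$, and let $E$ be a finitely generated $R$-module. We allow
nilpotents in $R$ and torsion in $E$. Write ${\rm Quot}_n(E)$ for the reduced
variety of submodules of colength $n$. For $E=R$ this is the punctual Hilbert
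scheme.

\begin{corollary}\label{quot}
The sequence $({\rm Quot}_n(E))$ is semilinear. In particular
$\sum[{\rm Quot}_n(E)]T^n$ has the form {\rm(\ref{formula})} in $\cM[[T]]$.
\end{corollary}

\begin{proof}
A parameter $t$ of $R$ makes $R$ and $E$ finite over $k[[t]]$. The
$R$-submodules of $E$ are then the $k[[t]]$-submodules stable under finitely
many operators. Lift these operators to a free module as in \ref{pfmain}, and
apply Theorem \ref{general}.
\end{proof}

\subsection{Jets and truncated arcs}
For a variety $X$ over $k$, let $\cL_n(X)$ be its scheme of $n$-jets, with the
reduced structure, and let $\pi_n(\cL(X))$ be the set of truncations of arcs.
The rationality over $\cM_{\rm loc}$ of the two associated series is due to
Denef and Loeser; see \cite{DL} and \cite{CNS}.

\begin{corollary}\label{arcs}
The sequences $(\cL_n(X))$ and $(\pi_n(\cL(X)))$ are semilinear. In particular
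both generating series have the form {\rm(\ref{formula})} in $\cM[[T]]$.
\end{corollary}

\begin{proof}
Partition $X$ into finitely many locally closed sets, each closed in an affine
open subset of $X$. It suffices to treat the jets whose origin lies in one of
them. So let $X\subset\Aff^q$ be defined by polynomials $f_i$, and let
$X'\subset X$ be closed.

To $x\in\cO^q$ attach the lattice in $\cO^{q+1}$ generated by $(1,x)$ and
$0\oplus t^{n+1}\cO^q$. Its normal form is the truncation of $x$ modulo
$t^{n+1}$. The jets correspond to the $x$ with $\bar x\in X'$ and
$\ord f_i(x)>n$ for all $i$. By Greenberg's theorem \cite{Gr}, the truncated
arcs correspond to the $x$ with $\bar x\in X'$ and $f_i(x)=0$ for all $i$.
Theorem \ref{general} applies to both classes of lattices.
\end{proof}

\end{document}
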